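\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\mathfrak a}
\newcommand{\tV}{\widetilde V}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{Realization of planon-only fracton orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The excitations of a bosonic planon-only abelian fracton order of
finite fusion order are described by a quadratic form on a torsion
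module over $\Z[t^{\pm1}]$. Wickenden, Shirley, Beaudry and Hermele
conjectured that such a form is realizable exactly when it is perfect.
We decide this question for infinite-component Chern--Simons theories
and for Pauli stabilizer models. To a perfect form we attach a sign,
the ratio of the Gauss sums of its antiperiodic and periodic
compactifications. We prove that the form is the discriminant of an
even $K$-matrix if and only if the sign is $+1$. The same condition
characterizes the forms which come from a stabilizer model after the
unit cell is enlarged. We exhibit a perfect form of exponent $4$ and
sign $-1$. The conjecture therefore fails for both classes of models,
and the sign is the only obstruction.
\end{abstract}
\maketitle

A theory of abelian anyons is a finite abelian group with a
nondegenerate quadratic form taking values in $\Q/\Z$. By a theorem of
C.T.C.~Wall \cite{Wa1}, every such form is the discriminant form of an
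even symmetric integer matrix $K$. In physical terms, every theory of
abelian anyons is realized by a bosonic $U(1)^n$ Chern--Simons theory.
A \emph{planon-only fracton order} is a three-dimensional analogue, in
which the excitations move in parallel planes. The finite group becomes
a module $S$ over $\La=\Z[t^{\pm1}]$, where $t$ is the translation
across the planes, and the quadratic form $\theta:S\to\Q/\Z$ records
the topological spins. Examples which are not stacks of independent
layers arise from twisted gauge theories \cite{SSC} and from
infinite-component Chern--Simons theories, whose $K$-matrix is a
Hermitian matrix over $\La$ \cite{Ma}.

E.~Wickenden, W.~Shirley, A.~Beaudry and M.~Hermele \cite{WSBH} asked
which pairs $(S,\theta)$ of finite exponent occur in bosonic systems.
They observed that nondegeneracy is not enough, and they introduced a
stronger requirement, the \emph{excitation-detector principle}. They
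proved that it holds if and only if $(S,\theta)$ is \emph{perfect}, and
if and only if all large periodic compactifications of $(S,\theta)$ are
nondegenerate. They conjectured that this necessary condition for
realizability is also sufficient. They showed moreover that perfect
theories of prime exponent consist of decoupled layers, so that Wall's
theorem applies to them. We know of no earlier general result for
composite exponent.

The conjecture is stated without a formal definition of a physical
system. We solve the realization problem for two standard classes of
models, $K$-matrix theories and Pauli stabilizer models. In both classes
the conjecture is false, and it becomes true once a single condition is
added. We make no claim about arbitrary gapped Hamiltonians (see Remark
\ref{rem:scope}).\\

Our first result is a counterexample (\S\ref{sec:sign}, Theorem
\ref{th:example}). It is generated by elements $f_i$ and $m_i$,
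$i\in\Z$, with
$$2f_i=0,\quad 2m_i=f_{i-1}+f_{i+1},\quad
\theta(f_i)=\tfrac12,\quad \theta(m_i)=-\tfrac14 .$$
The only nonzero braidings between distinct generators are
$b(f_i,m_i)=\frac12$ and $b(m_i,m_{i+1})=\frac14$. This is a variant,
with fermionic charges $f_i$, of the twisted $1$-foliated model of
\cite{SSC}. It is perfect, and each of its periodic compactifications
even has a Lagrangian subgroup. The obstruction appears when one sets
$t=-1$ instead of $t=1$. The ratio $\chi$ of the two resulting Gauss
sums is $-1$ in this example, whereas it is $1$ for any $K$-matrix.\\

Our second result extends Wall's theorem to $\La$ (\S\ref{sec:lifting},
Theorem \ref{th:lifting}). For a perfect theory, $\chi$ is always
$\pm1$, and the theory comes from an even $K$-matrix if and only if
$\chi=1$. The matrix is then determined by its signature, up to
hyperbolic summands. The proof follows the method of the localization
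sequence in surgery theory \cite[Chapter 3]{Ra2} and uses
J.~Shaneson's computation of the Wall groups of $\La$ \cite{Sh}. That
computation bounds the obstruction, and the counterexample identifies
it with $\chi$.\\

Our third result concerns lattice models (\S\ref{sec:codes}, Theorem
\ref{th:codes}). We determine which perfect theories are realized by
translation invariant Pauli stabilizer codes, on qudits of any
dimension. If $\chi=1$, a code exists once the unit cell is enlarged
eightfold. If $\chi=-1$, no code exists for any unit cell.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

Put $\La_\Q=\Q[t^{\pm1}]$. We write $a_j$ for the coefficient of $t^j$
in $a$, and $\bar a$ for $a(t^{-1})$. The conjugate transpose of a
matrix $A$ is $A^*$. Sesquilinear forms are linear in the second
variable. A Hermitian matrix over $\La$ is \emph{even} if its diagonal
entries have even constant terms. Equivalently, it is of the form
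$\beta+\beta^*$ for a matrix $\beta$ over $\La$.

A \emph{quadratic form} on an abelian group $A$ is a map
$\theta:A\to\Q/\Z$ such that $\theta(nv)=n^2\theta(v)$ and
$b(v,w)=\theta(v+w)-\theta(v)-\theta(w)$ is biadditive. Suppose that
$A$ is finite and $b$ is nondegenerate. The \emph{Gauss sum}
$$\gamma(A)=|A|^{-1/2}\sum_{v\in A}e^{2\pi i\theta(v)}$$
has modulus $1$ and is multiplicative under orthogonal sums. A subgroup
$I$ is \emph{Lagrangian} if $I=I^\perp$ and $\theta|_I=0$. If there is
one, summing over its cosets gives $\gamma(A)=1$. If $A$ is the
discriminant form of an even integer matrix of signature $s$, then
$\gamma(A)=e^{2\pi is/8}$ by Milgram's formula \cite[Appendix 4]{MH}.

Let $S$ be a $\La$-module. An additive map $\varphi:S\to\Q/\Z$ is
\emph{local} if, for each $v\in S$, we have $\varphi(t^jv)=0$ for all
but finitely many $j$.

\begin{definition}[\cite{WSBH}]
A \emph{theory} is a finitely generated $\La$-module $S$ of finite
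exponent, with a $t$-invariant quadratic form $\theta$ such that
$b(v,-)$ is local for every $v$. It is \emph{perfect} if every local
map $S\to\Q/\Z$ equals $b(v,-)$ for a unique $v\in S$.
\end{definition}

Local maps are the constant terms of $\La$-linear maps
$S\to\La_\Q/\La$. Thus a theory is perfect exactly when the Hermitian
form $\sum_jb(t^jv,w)t^j$ is perfect, which is the wording of
\cite{WSBH}. We write $\oplus$ for orthogonal sums and $-S$ for
$(S,-\theta)$. The \emph{$k$-fold enlargement} $S^{(k)}$ is the same
group with the same form, on which $t$ now acts as $t^k$. These
operations preserve perfect theories. A \emph{stack of layers} is a
theory $\bigoplus_{j\in\Z}t^jA$, with $A$ finite and nondegenerate.

A \emph{presentation} is a pair $(D,h)$ of $n\times n$ matrices with
the following properties: $D$ has entries in $\La$ and is invertible
over $\La_\Q$; $h$ is Hermitian over $\La_\Q$; $hD$ has entries in
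$\La$; and $D^*hD$ is even. It defines the theory
$$S=\La^n/D\La^n,\qquad \theta(v)=\tfrac12(v^*hv)_0\bmod\Z .$$

\begin{lemma}\label{lem:presentation}
The theory defined by $(D,h)$ is perfect if and only if the sequence
\begin{equation}\label{eq:exact}
0\to\La^n\xrightarrow{\ a\mapsto(hDa,\,Da)\ }\La^n\oplus\La^n
\xrightarrow{\ (u,v)\mapsto D^*(hv-u)\ }\La^n\to0
\end{equation}
is exact. Every perfect theory has a presentation.
\end{lemma}

\begin{proof}
The local maps on $\La^n/D\La^n$ are the maps $v\mapsto(w^*v)_0$, where
$w\in\La_\Q^n$ satisfies $D^*w\in\La^n$ and is determined modulo
$\La^n$. The map $b(v,-)$ corresponds to $w=hv$. Hence
$v\mapsto b(v,-)$ is injective if and only if \eqref{eq:exact} is exact
in the middle, and surjective if and only if \eqref{eq:exact} is exact
on the right. Exactness on the left always holds.

Let now $S$ be perfect. If $t^kv=v$ for some $k>0$, then
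$j\mapsto b(v,t^jw)$ is periodic and finitely supported for each $w$,
so $v=0$. Thus $S$ has no nonzero finite submodule. The ring $\La$ is
regular of dimension $2$ and its maximal ideals have finite index. So
$S$ has positive depth at each maximal ideal, and it has projective
dimension at most $1$ by the Auslander--Buchsbaum formula. Finitely
generated projective $\La$-modules are free \cite{Sw}. A choice of
generators $v_1,\dots,v_n$ therefore gives $S=\La^n/D\La^n$, with $D$
invertible over $\La_\Q$. Choose a Hermitian matrix $h$ over $\La_\Q$
such that
$$(h_{ij})_k\equiv b(t^kv_i,v_j),\qquad
\tfrac12(h_{ii})_0\equiv\theta(v_i)\pmod\Z .$$
On $\La^n$, the quadratic forms $\frac12(v^*hv)_0$ and $\theta(v)$ have
the same pairing and agree on a $\Z$-basis, so they are equal. Since
they descend to $S$, the matrix $hD$ is integral and $D^*hD$ is even.
\end{proof}

\section{The sign of a perfect theory}\label{sec:sign}

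\subsection{Lattices and their discriminants}
A \emph{$K$-matrix} is an even Hermitian matrix $K$ over $\La$ which is
invertible over $\La_\Q$. As $\det K$ is self-conjugate, invertibility
means that $\det K$ is a nonzero integer. It is also equivalent to the
cokernel of $K$ having finite exponent. The theory presented by
$(K,K^{-1})$ is the \emph{discriminant} of $K$. It describes the
excitations of the corresponding Chern--Simons theory \cite{Ma}, and it
is perfect by Lemma \ref{lem:presentation}.

We also call $M=\La^n$, with the form $\langle v,w\rangle=v^*Kw$, an
\emph{even lattice}. Its dual in $V=M\otimes\Q$ is
$M^\sharp=\{v\in V:\langle v,M\rangle\subset\La\}$. The discriminant is
then $M^\sharp/M$, with $\theta(v)=\frac12\langle v,v\rangle_0$. An
enlargement of a discriminant is a discriminant: regard $M$ as a
$\Z[t^{\pm k}]$-module, and keep only the powers of $t^k$ in the form.

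For $z$ on the unit circle, the Hermitian matrix $K(z)$ is nonsingular.
Its signature is therefore independent of $z$. We call it the
\emph{signature} of $K$.

\subsection{Two compactifications}
For a perfect theory $S$, put $S_\pm=S/(t\mp1)S$ and
\begin{equation}\label{eq:thetapm}
\theta_\pm(v)=\theta(v)+\sum_{j>0}(\pm1)^j\,b(v,t^jv),\qquad v\in S.
\end{equation}
The periodic compactifications considered in \cite{WSBH} are the groups
$(S^{(k)})_+$.

\begin{lemma}\label{lem:compact}
The function $\theta_\pm$ induces a nondegenerate quadratic form on the
finite group $S_\pm$.
\end{lemma}

\begin{proof}
Take a presentation $(D,h)$. As $v^*hv$ is self-conjugate, formula
\eqref{eq:thetapm} reads $\theta_\pm(v)=\frac12(v^*hv)(\pm1)$. Thus
$\theta_\pm$ is the quadratic form defined by $h(\pm1)$ on
$S_\pm=\Z^n/D(\pm1)\Z^n$. The sequence \eqref{eq:exact} splits, so it
remains exact at $t=\pm1$. Exactness in the middle then says that
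$h(\pm1)v$ is integral, for $v\in\Z^n$, only if $v\in D(\pm1)\Z^n$.
\end{proof}

\begin{definition}
The \emph{sign} of a perfect theory $S$ is
$\chi(S)=\gamma(S_-)/\gamma(S_+)$.
\end{definition}

The sign is multiplicative under orthogonal sums. It is $1$ for a stack
of layers, since then $S_+\simeq S_-$.

\begin{proposition}\label{prop:necessary}
The discriminant of a $K$-matrix has sign $1$.
\end{proposition}

\begin{proof}
The forms $S_\pm$ are the discriminant forms of the even integer
matrices $K(\pm1)$. These have the same signature, so Milgram's formula
gives $\gamma(S_+)=\gamma(S_-)$.
\end{proof}

\subsection{A theory of negative sign}
Put $\tau=t+t^{-1}$ and consider
\begin{equation}\label{eq:E}
D=\begin{pmatrix}2&-\tau\\0&2\end{pmatrix},\qquad
h=\begin{pmatrix}1&\frac12\\[2pt] \frac12&\frac{\tau-2}4\end{pmatrix}.
\end{equation}
We have
$$hD=\begin{pmatrix}2&1-\tau\\1&-1\end{pmatrix},\qquad
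D^*hD=\begin{pmatrix}4&2-2\tau\\2-2\tau&t^2+t^{-2}-\tau\end{pmatrix},$$
so $(D,h)$ is a presentation. Let $E$ be the theory that it defines.
Let $f,m$ be the two generators, and put $f_i=t^if$ and $m_i=t^im$.
This is the theory displayed in the introduction.

\begin{theorem}\label{th:example}
The theory $E$ is perfect. For every $k\geq1$, the form $(E^{(k)})_+$
has a Lagrangian subgroup, and $\chi(E^{(k)})=-1$.
\end{theorem}

With Proposition \ref{prop:necessary}, this gives at once:

\begin{corollary}
No enlargement of $E$ is the discriminant of a $K$-matrix, even after a
stack of layers is added.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{th:example}]
The image of the last map in \eqref{eq:exact} contains the columns
$(2,1-\tau)$ and $(1,-1)$ of $D^*h$ and the column $(2,-\tau)$ of
$D^*$. These generate $\La^2$. Suppose next that $v=(a,c)\in\La^2$ and
$hv\in\La^2$. The first coordinate of $hv$ shows that $c\in2\La$, so we
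may assume $c=0$ modulo $D\La^2$. The second coordinate then shows that
$a\in2\La$. Hence $v\in D\La^2$, and $E$ is perfect.

The submodule $\La f$ and the quotient $E/\La f$ are both isomorphic to
$\La/2\La$, on which $t^k\mp1$ is injective. Therefore $(E^{(k)})_\pm$
has a subgroup $I\simeq(\Z/2)^k$ with basis $f_0,\dots,f_{k-1}$, and
the quotient by $I$ is $(\Z/2)^k$ with basis $m_0,\dots,m_{k-1}$. The
form on $(E^{(k)})_\pm$ is
$$\theta_\pm(v)=\tfrac12\sum_{j\in\Z}(\pm1)^j(v^*hv)_{jk}.$$
For $u=\sum_{i=0}^{k-1}a_if_i$ and $v=\sum_{i=0}^{k-1}c_im_i$ with
$a_i,c_i\in\{0,1\}$, this gives
\begin{equation}\label{eq:coset}
\theta_\pm(v+u)=\theta_\pm(v)+\tfrac12\sum_ia_i(1+c_i).
\end{equation}
The sum of $e^{2\pi i\theta_\pm}$ over $v+I$ thus vanishes unless all
the $c_i$ are $1$. It follows that
$$\gamma\bigl((E^{(k)})_\pm\bigr)=e^{2\pi i\theta_\pm(w)},\qquad
w=(1+t+\dots+t^{k-1})m .$$
Since $\tau-2=-(1-t)(1-t^{-1})$, we have
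$w^*hw=\frac14(t^k+t^{-k}-2)$. So $\theta_+(w)=0$ and
$\theta_-(w)=-\frac12$, and the sign is $-1$.

Finally, by \eqref{eq:coset}, $\theta_+$ vanishes on the subgroup
generated by $w$ and the $f_i+f_j$. As $2w=0$ in $(E^{(k)})_+$, this
subgroup has order $2^k$. It is therefore Lagrangian.
\end{proof}

\section{The lifting theorem}\label{sec:lifting}

We now show that the sign is the only obstruction to the existence of a
$K$-matrix.

\begin{theorem}\label{th:lifting}
Let $S$ be a perfect theory. Then $\chi(S)=\pm1$, and
$\chi(S^{(k)})=\chi(S)$ for all $k\geq1$. The theory $S$ is the
discriminant of a $K$-matrix if and only if $\chi(S)=1$.
\end{theorem}

Everything rests on the following alternative.

\begin{lemma}\label{lem:alternative}
For any perfect theory $S$, one of $S$ and $S\oplus E$ is the
discriminant of a $K$-matrix.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:lifting} from Lemma
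\ref{lem:alternative}]
If $S$ is a discriminant, so is every $S^{(k)}$, and
$\chi(S^{(k)})=1$ by Proposition \ref{prop:necessary}. Otherwise
$S\oplus E$ is a discriminant. Then $\chi(S^{(k)})\chi(E^{(k)})=1$, so
$\chi(S^{(k)})=-1$ for all $k$ by Theorem \ref{th:example}.
\end{proof}

To prove the lemma, we recall some notions from surgery theory. Equip
$H=\La^n\oplus\La^n$ with the skew-Hermitian form and the quadratic
refinement
$$\lambda\bigl((u,v),(u',v')\bigr)=u^*v'-v^*u',\qquad
\mu(u,v)=u^*v\in\La/\{a+\bar a:a\in\La\}.$$
A \emph{Lagrangian} of $H$ is a direct summand which equals its own
orthogonal and on which $\mu$ vanishes. A \emph{formation} is a triple
$(H;F,G)$ in which $F$ and $G$ are Lagrangians. An isomorphism of
formations preserves $\lambda$, $\mu$ and the two Lagrangians. A
formation is \emph{trivial} if $H=F\oplus G$. It is a \emph{boundary}
if $F=\La^n\oplus0$ and $G=\{(a,Ka):a\in\La^n\}$ for an even Hermitian
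matrix $K$, which may be singular.

A Hermitian form is \emph{hyperbolic} if it is a sum of copies of
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. It is
\emph{stably hyperbolic} if its sum with some hyperbolic form is
hyperbolic.

\begin{theorem}[Shaneson, Ranicki]\label{th:L}
\mbox{}
\begin{enumerate}
\item[(a)] Each formation has a class in $\Z/2$, which is additive
under direct sums. A formation of class $0$ is isomorphic to a
boundary, after trivial formations are added to both.
\item[(b)] An even lattice $M$ with $M^\sharp=M$ and of signature $0$
is stably hyperbolic.
\item[(c)] A nonsingular Hermitian form on a finitely generated free
$\La_\Q$-module is stably hyperbolic if its value at $t=1$ is zero in
the Witt group $W(\Q)$.
\end{enumerate}
\end{theorem}

These statements express the isomorphisms
$L_3(\La)\simeq L_2(\Z)=\Z/2$, $L_0(\La)\simeq L_0(\Z)$ and
$L_0(\La_\Q)\simeq W(\Q)$. They come from the splitting theorem for
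Laurent extensions \cite{Sh} \cite{Ra1} and the vanishing of the odd
$L$-groups of $\Z$ and $\Q$. For the description of the formations of
class $0$, see \cite[\S9]{Ra3}.

\begin{proof}[Proof of Lemma \ref{lem:alternative}]
Let $(D,h)$ be a presentation of $S$. Put $F=\La^n\oplus0$ and
$G=\{(hDa,Da):a\in\La^n\}$. We have
$$\lambda\bigl((hDa,Da),(u,v)\bigr)=a^*D^*(hv-u).$$
So the exactness of \eqref{eq:exact} shows that $G$ is a direct summand
equal to its orthogonal. As $D^*hD$ is even, $\mu$ vanishes on $G$. We
obtain a formation $\Phi(D,h)=(H;F,G)$.

We check that the theory can be recovered from this formation. Consider
any formation in which $F$ and $G$ become complementary over $\La_\Q$.
For $z\in H$, let $z_F\in F\otimes\Q$ be the component of $z$ in this
decomposition, and put
$$q(z)=\tfrac12\bigl(\mu(z)-\lambda(z_F,z)\bigr)_0\in\Q/\Z .$$
This is well defined because $(a+\bar a)_0$ is even. The function $q$
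is preserved by isomorphisms and is additive under direct sums. For a
trivial formation, both $q$ and $H/(F+G)$ vanish. For $\Phi(D,h)$ and
$z=(u,v)$ we have $z_F=(u-hv,0)$, so that $q(z)=\frac12(v^*hv)_0$.
Thus $q$ induces the form $\theta$ on $H/(F+G)=S$.

Suppose that $\Phi(D,h)$ has class $0$. By Theorem \ref{th:L}(a), it is
isomorphic, up to trivial summands, to the boundary of an even
Hermitian matrix $K$. The two Lagrangians of this boundary must be
complementary over $\La_\Q$. Hence $K$ is a $K$-matrix and the boundary
is $\Phi(K,K^{-1})$. By the previous paragraph, $S$ is the discriminant
of $K$.

Since $E$ is not a discriminant, the formation attached to \eqref{eq:E}
has class $1$. If $\Phi(D,h)$ also has class $1$, the sum of the two
formations has class $0$. This sum is attached to a presentation of
$S\oplus E$, which is therefore a discriminant.
\end{proof}

The obstruction is a bosonic phenomenon. It disappears if one allows
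odd matrices, which describe systems containing fermions, and retains
only the braiding.

\begin{corollary}
For every perfect theory, $(S,b)$ is the discriminant pairing of a
Hermitian matrix over $\La$, not necessarily even, whose determinant is
a nonzero integer.
\end{corollary}

\begin{proof}
We may assume that $\chi(S)=-1$. Replacing the entry $1$ of $h$ by $0$
in \eqref{eq:E} gives a presentation of a theory $E_0$ with the same
module and the same pairing as $E$. The element $f$ generates a
Lagrangian subgroup of $(E_0)_\pm$, so $\chi(-E_0)=1$. Hence
$S\oplus E\oplus(-E_0)=M^\sharp/M$ for an even lattice $M$. The pairing
vanishes on the diagonal $\Delta\subset E\oplus(-E_0)$, and
$\Delta^\perp/\Delta\simeq(S,b)$. Let $M'\subset M^\sharp$ be the
inverse image of $\Delta$. It is free, because
$M^\sharp/M'\simeq S\oplus E$ has projective dimension $1$. A Gram
matrix of $M'$ has the required property.
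\end{proof}

The argument that Wall used over $\Z$ \cite{Wa2} also gives uniqueness.

\begin{proposition}
Two even lattices $M$ and $M'$ become isometric after adding hyperbolic
summands if and only if they have the same signature and isomorphic
discriminants.
\end{proposition}

\begin{proof}
The conditions are clearly necessary. Conversely, identify the two
discriminants. Let $\Gamma\subset M^\sharp\oplus M'^\sharp$ consist of
the pairs $(v,v')$ with the same class, and give it the difference of
the two forms. It is an extension of $M^\sharp$ by $M'$, hence is free.
It is even and self-dual, and it has signature $0$. So it is stably
hyperbolic by Theorem \ref{th:L}(b).

The submodule $J=\{((0,a),a):a\in M'\}$ of $\Gamma\oplus M'$ is totally
isotropic. Every linear form on $J$ is given by an element of $\Gamma$,
since $\Gamma$ maps onto $M'^\sharp$. Therefore $\Gamma\oplus M'$ is
the sum of a hyperbolic lattice and $J^\perp/J$. Finally,
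$J^\perp=\{((v,a),a):v\in M,\ a\in M'\}$, so $J^\perp/J\simeq M$.
\end{proof}

\section{Stabilizer models}\label{sec:codes}

\subsection{Planon codes}
We use the description of translation invariant Pauli codes by modules
\cite{Ha1} \cite{RY1}. Let $R=\Z[x^{\pm1},y^{\pm1},t^{\pm1}]$ and
$R_\Q=R\otimes\Q$. The bar now inverts all three variables. The Pauli
operators of a system with $r$ qudits of dimension $d$ at each site,
taken up to phase, form the module $P=(R/dR)^r\oplus(R/dR)^r$. It
carries the form
$$\Omega\bigl((u,v),(u',v')\bigr)=\tfrac1d(u^*v'-v^*u')\in R_\Q/R,$$
whose constant term $\omega$ is the commutation phase. A \emph{code} is
a submodule $L\subset P$ with $L=L^\perp$. This is the usual condition
of topological order on the stabilizer group. Two-dimensional codes are
defined in the same way, without the variable $t$.

A \emph{syndrome} is an element of $L^\wedge=\Hom_R(L,R_\Q/R)$. We let
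$a\in R$ act on $L^\wedge$ through multiplication by $\bar a$. Then
$\partial p=\Omega(p,-)$ is $R$-linear in $p$, and there is an exact
sequence
\begin{equation}\label{eq:charges}
0\to L\to P\xrightarrow{\ \partial\ }L^\wedge\to S(L)\to0
\end{equation}
which defines the module of \emph{charges} $S(L)$.

Let $e$ be a syndrome. \emph{Hopping operators} for $e$ are elements
$p_x,p_y\in P$ with $\partial p_x=(x-1)e$ and $\partial p_y=(y-1)e$.
They give three strings
$$u_1=\sum_{i=0}^{N-1}x^ip_x,\qquad u_2=\sum_{j=0}^{N-1}y^jp_y,\qquad
u_3=-\sum_{i=1}^{N}x^{-i}p_x .$$
We have $\partial u_i=(g_i-1)e$, where
$(g_1,g_2,g_3)=(x^N,y^N,x^{-N})$. The \emph{spin} of $e$ is given by
the formula of M.~Levin and X.-G.~Wen \cite{LW}:
\begin{equation}\label{eq:spin}
\theta(e)=\omega(u_1,u_2)+\omega(u_2,u_3)+\omega(u_3,u_1),
\qquad N\gg0 .
\end{equation}
We shall need the following standard fact in a slightly wider setting.

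\begin{lemma}\label{lem:spin}
Let $P$ be any $R$-module with a skew-Hermitian form $\Omega$ valued in
$R_\Q/R$, such that $\omega$ is alternating. Let $L=L^\perp$. For a
syndrome $e$ which has hopping operators, \eqref{eq:spin} depends only
on the class of $e$ modulo $\partial P$.
\end{lemma}

\begin{proof}
Laurent polynomials have finite support, so \eqref{eq:spin} is constant
for large $N$. Changing a hopping operator by $l\in L$ changes $u_i$ by
a sum $l_i$ of translates of $\pm l$ along the $i$-th ray, or not at
all. Then \eqref{eq:spin} changes by
$\sum_i\omega(l_i,u_{i+1}-u_{i+2})$, with indices modulo $3$. Each term
vanishes for large $N$, because
$\partial(u_{i+1}-u_{i+2})=(g_{i+1}-g_{i+2})e$ is located far from that
ray.

If $e$ is changed by $\partial p$, we may replace $u_i$ by
$u_i+(g_i-1)p$. Formula \eqref{eq:spin} involves only the differences
of the $u_i$, so we may use $u_i+g_ip$ instead. For $i\neq j$ and large
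$N$ we have $\omega(g_ip,u_j)=\omega(g_ip,g_jp)=0$.
\end{proof}

\begin{definition}
A \emph{planon code} is a code $L$ such that $x$ and $y$ act trivially
on $S(L)$ and $\Ext^2_R(L,R)=0$. It \emph{realizes} a theory $S$ if
there is a $\La$-linear isomorphism $S(L)\simeq S$ which carries the
spin to $\theta$.
\end{definition}

The first condition says that all charges move freely in the
$xy$-planes. The second says that there are no loop-like excitations:
$\Ext^2_R(L,R)=\Ext^2_{R/dR}(P/L,R/dR)$ is the module of such
excitations defined in \cite{RY1}. Both conditions belong to the notion
of a planon-only order in \cite{WSBH}. The realization problem for
codes has the following answer.

\begin{theorem}\label{th:codes}
A perfect theory $S$ is realized by a planon code if and only if
$\chi(S)=1$ and $S_+$ has a Lagrangian subgroup.
\end{theorem}

\begin{corollary}\label{cor:codes}
For a perfect theory $S$, the following are equivalent:
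\begin{enumerate}
\item $\chi(S)=1$;
\item $S$ is the discriminant of a $K$-matrix;
\item $S^{(8)}$ is realized by a planon code;
\item $S^{(k)}$ is realized by a planon code for some $k\geq1$.
\end{enumerate}
In particular, no enlargement of $E$ is realized by a planon code, even
after a stack of layers is added.
\end{corollary}

The proofs are completed in \S\ref{subsec:proofs}.

\subsection{Compactified codes}
The necessity in Theorem \ref{th:codes} relies on a result of B.~Ruba
and B.~Yang \cite{RY2}. For qudits of prime dimension it is due to
J.~Haah \cite{Ha2}.

\begin{theorem}[Ruba--Yang]\label{th:RY}
For a two-dimensional code, the spin is a nondegenerate quadratic form
on the finite group of charges, and it has a Lagrangian subgroup.
\end{theorem}

We use this only for codes on whose charges the translations act
trivially.

\begin{lemma}\label{lem:compactcode}
If a perfect theory $S$ is realized by a planon code, then $S_+$ and
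$S_-$ have Lagrangian subgroups.
\end{lemma}

\begin{proof}
Put $c=t\mp1$ and $R'=R/cR=\Z[x^{\pm1},y^{\pm1}]$. Multiplication by
$c$ is injective on $P$, on $L$ and on $L^\wedge$. It is injective on
$S$ too, as $S$ has no nonzero finite submodule. Hence
\eqref{eq:charges} remains exact modulo $c$.

Since $L$ has finite exponent,
$\Ext^1_R(L,R_\Q/R)\simeq\Ext^2_R(L,R)=0$. Applying $\Hom_R(L,-)$ to
$$0\to R_\Q/R\xrightarrow{\ c\ }R_\Q/R\to R'_\Q/R'\to0$$
therefore identifies $L^\wedge/cL^\wedge$ with
$\Hom_{R'}(L/cL,R'_\Q/R')$. Thus $L/cL\subset P/cP$ is a
two-dimensional code, and its group of charges is $S_\pm$. Its
commutation phase is $\sum_j(\pm1)^j\omega(p,t^jp')$.

For syndromes $e,e'$ of $L$ with strings $u_i,u_i'$, put
$$T(e,e')=\omega(u_1,u_2')+\omega(u_2,u_3')+\omega(u_3,u_1').$$
Then $\theta(e)=T(e,e)$ and $b(e,e')=T(e,e')+T(e',e)$. Use the strings
$t^ju_i$ for $t^je$, so that $T(e,t^{-j}e)=T(t^je,e)$. The spin of $e$
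in the two-dimensional code is
$$\sum_{j\in\Z}(\pm1)^jT(e,t^je)
=\theta(e)+\sum_{j>0}(\pm1)^jb(e,t^je)=\theta_\pm(e).$$
Here the nonzero terms lie in a finite range of $j$ which does not
depend on $N$. The lemma now follows from Theorem \ref{th:RY}.
\end{proof}

\subsection{From lattices to codes}
The next construction condenses bosons in a stack of toric codes. In
two dimensions this idea is due to T.~Ellison et al.\ \cite{El}; see
\cite{QS} for a version which starts from a noncompact gauge group.

\begin{proposition}\label{prop:construction}
Let $M$ be an even lattice such that $V=M\otimes\Q$ is hyperbolic. Then
$M^\sharp/M$ is realized by a planon code.
\end{proposition}

\begin{proof}
Put $\tV=V[x^{\pm1},y^{\pm1}]$, and define $\tM$ and $\tM^\sharp$ in
the same way. Extend $\langle-,-\rangle$ to a Hermitian form on $\tV$
with values in $R_\Q$. In this proof, a star on an endomorphism denotes
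its adjoint for that form. Let $\ga=(x-1,y-1)\subset R$, and let
$\varepsilon:\tV\to V$ be the evaluation at $x=y=1$.

\smallskip
\emph{Step 1: a rational toric code.}
As $V$ is hyperbolic, it has a projection $\pi$ with $\pi^*=1-\pi$. Let
$W=\tV\oplus\tV$, with the two inclusions $X,Y:\tV\to W$. Define a
skew-Hermitian form $\Omega:W\times W\to R_\Q$ by
$$\Omega(Xf,Xg)=\Omega(Yf,Yg)=0,\qquad
\Omega(Xf,Yg)=\langle f,(y\pi+\bar x\pi^*)g\rangle .$$
Since $y\pi+\bar x\pi^*$ is invertible, $W$ has a symplectic basis over
$R_\Q$. Orthogonals and syndromes in $W$ will refer to $\Omega$ modulo
$R$. Put
$$\delta(Xf+Yg)=(x-1)f+(y-1)g,\qquad \ell f=(y-1)Xf-(x-1)Yf .$$
Then $\delta W=\ga\tV$, and $\ell$ is an isomorphism from $\tV$ onto
$\Ker\delta$. Evaluating on $p=Xg$ and $p=Yg$, we find
$$\Omega(\ell f,p)=-\langle(\pi^*+xy\pi)f,\delta p\rangle .$$
Hence $\sigma=-\ell\circ(\pi^*+xy\pi)^{-1}$ is an isomorphism from
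$\tV$ onto $\Ker\delta$, and
\begin{equation}\label{eq:sigma}
\Omega(\sigma f,p)=\langle f,\delta p\rangle .
\end{equation}
In particular $L_0=\sigma\tV$ satisfies $L_0=L_0^\perp$. For $v\in V$,
the elements $Xv$ and $Yv$ are hopping operators for the syndrome
$\sigma f\mapsto-\langle v,f\rangle$ of $L_0$. For these,
\eqref{eq:spin} equals $\omega(u_1-u_3,u_2)$, the constant term of
$$\sum_{i=-N}^{N-1}\ \sum_{j=0}^{N-1}x^{-i}y^j\,
\langle v,(y\pi+\bar x\pi^*)v\rangle .$$
The spin of this syndrome is therefore
\begin{equation}\label{eq:toric}
\langle v,\pi^*v\rangle_0=\tfrac12\langle v,v\rangle_0 .
\end{equation}

\smallskip
\emph{Step 2: commuting hopping operators.}
Write a Gram matrix of $M$ as $K=\beta+\beta^*$, with $\beta$ over
$\La$, and put $\rho=K^{-1}\beta$. Then $\rho+\rho^*=1$, and both
$\rho$ and $\rho^*$ map $M$ into $M^\sharp$. The endomorphism
$s=\rho-\pi$ satisfies $s^*=-s$. Put
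$$X'=X-\tfrac{1+x}2\,\sigma s,\qquad Y'=Y+\tfrac{1+y}2\,\sigma s .$$
Then $\delta X'=x-1$ and $\delta Y'=y-1$. By \eqref{eq:sigma},
$$\Omega(X'f,X'g)=\tfrac12\bigl((x-1)(1+\bar x)+(\bar x-1)(1+x)\bigr)
\langle f,sg\rangle=0,$$
and likewise $\Omega(Y'f,Y'g)=0$. Using
$(y-1)(1+\bar x)-(\bar x-1)(1+y)=2(y-\bar x)$, we get
\begin{equation}\label{eq:XY}
\Omega(X'f,Y'g)=\langle f,(y\rho+\bar x\rho^*)g\rangle .
\end{equation}
Using $(y-1)(1+x)+(x-1)(1+y)=2(xy-1)$, we get
\begin{equation}\label{eq:relation}
(y-1)X'f-(x-1)Y'f+\sigma\bigl((\rho^*+xy\rho)f\bigr)=0 .
\end{equation}

\smallskip
\emph{Step 3: the stabilizers.}
Put $L=\sigma\tM^\sharp+X'\tM+Y'\tM$. By \eqref{eq:sigma} and
\eqref{eq:XY}, $L\subset L^\perp$. Let $p\in L^\perp$. Pairing with
$\sigma\tM^\sharp$ shows that $\delta p$ lies in
$\tM\cap\ga\tV=\ga\tM=\delta L$. Modulo $L$ we may thus assume that
$p=\sigma g$. Then $(x-1)\langle g,\tM\rangle\subset R$. Since $x-1$ is
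injective on $R_\Q/R$, it follows that $g\in\tM^\sharp$. So
$L=L^\perp$.

If $\sigma g+X'a+Y'a'=0$ with $a,a'\in\tM$, applying $\delta$ gives
$a=(y-1)f$ and $a'=-(x-1)f$ for some $f\in\tM$. Thus
\eqref{eq:relation} yields a free resolution
\begin{equation}\label{eq:resolution}
0\to\tM\to\tM^\sharp\oplus\tM\oplus\tM\to L\to0 .
\end{equation}

\smallskip
\emph{Step 4: the charges.}
A syndrome $e$ of $L$ satisfies $e(\sigma g)=-\langle v,g\rangle$ for
all $g\in\tM^\sharp$, where $v\in\tV$ is unique modulo $\tM$. For
$e=\partial p$ we can take $v=\delta p$. So $e\mapsto\varepsilon(v)$
induces an $R$-linear map
$$\psi:L^\wedge/\partial W\to V/M,$$
where $x$ and $y$ act trivially on the target. By
\eqref{eq:resolution}, a syndrome with a given $v$ amounts to a choice
of $e(X'f)$ and $e(Y'f)$, for $f$ in a basis of $M$, such that
\begin{equation}\label{eq:extend}
(y-1)e(X'f)-(x-1)e(Y'f)=\langle v,(\rho^*+xy\rho)f\rangle
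\quad\hbox{in }R_\Q/R .
\end{equation}
This is solvable if and only if the right side vanishes at $x=y=1$,
that is, $\langle\varepsilon(v),f\rangle\in\La$. Hence the image of
$\psi$ is $M^\sharp/M$.

Suppose that $\varepsilon(v)\in M$. Then $v\in\tM+\delta W$, so we may
assume $v=0$ modulo $\partial W$. The sequence $x-1,y-1$ is regular on
$R_\Q/R$. So \eqref{eq:extend} gives an element $g\in\tV$ with
$e(X'f)=(x-1)\langle g,f\rangle$ and $e(Y'f)=(y-1)\langle g,f\rangle$.
This means that $e=\partial\sigma g$. Therefore $\psi$ is an
isomorphism onto $M^\sharp/M$.

\smallskip
\emph{Step 5: the spins.}
Let $v\in M^\sharp$, and let $e$ be a syndrome with this vector $v$. By
Step 4 it has hopping operators $p_x,p_y\in W$. The difference
$\delta p_x-(x-1)v$ lies in $\tM\cap\ga\tV=\delta L$. After changing
$p_x$ by an element of $L$, we thus have $p_x-Xv\in L_0$. In the same
way we arrange that $p_y-Yv\in L_0$. Now $(p_x,p_y)$ and $(Xv,Yv)$ are
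hopping operators for the same syndrome of $L_0$. Lemma \ref{lem:spin},
applied to $L_0$, and \eqref{eq:toric} give
$\theta(e)=\frac12\langle v,v\rangle_0$.

\smallskip
\emph{Step 6: finite qudits.}
Let $P_1$ be the $R$-span of a symplectic basis of $W$. Since $L$ spans
$W$ over $\Q$, there is an integer $n\geq2$ with $nP_1\subset L$. Then
$L\subset(nP_1)^\perp=n^{-1}P_1$. The quotient $P=n^{-1}P_1/nP_1$ is
the Pauli module of qudits of dimension $n^2$, and $\bar L=L/nP_1$ is a
code in it. By \eqref{eq:resolution}, $\Ext^2_R(L,R)=0$. As $nP_1$ is
free, $\Ext^2_R(\bar L,R)=0$ as well.

Every syndrome of $L$ agrees on $nP_1$ with some $\partial p$,
$p\in W$. Moreover $\partial p$ vanishes on $nP_1$ exactly when
$p\in n^{-1}P_1$. Hence $S(\bar L)\simeq L^\wedge/\partial W$. This
isomorphism preserves spins by Lemma \ref{lem:spin}, because hopping
operators in $P$ lift to hopping operators in $W$.
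\end{proof}

\subsection{Proofs of the realization results}\label{subsec:proofs}
Let $K$ be a $K$-matrix, and let $E_8$ denote the positive even
unimodular integer matrix of rank $8$. Suppose that
\begin{equation}\label{eq:witt}
[K(1)]\in\Z\,[E_8]\quad\hbox{in }W(\Q).
\end{equation}
Adding copies of $\pm E_8$ and hyperbolic summands to $K$ does not
change its discriminant. By Theorem \ref{th:L}(c), we can make $K$
hyperbolic over $\La_\Q$ in this way. Proposition
\ref{prop:construction} then shows that the discriminant of $K$ is
realized by a planon code.

\begin{proof}[Proof of Theorem \ref{th:codes}]
If $S$ is realized by a planon code, then $S_+$ and $S_-$ have
Lagrangian subgroups by Lemma \ref{lem:compactcode}. Both Gauss sums
are $1$, so $\chi(S)=1$. Conversely, if $\chi(S)=1$, then $S$ is the
discriminant of some $K$ by Theorem \ref{th:lifting}. A Lagrangian
subgroup of $S_+$ gives an even unimodular overlattice of $K(1)$. The
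Witt class of such a lattice is a multiple of $[E_8]$, so
\eqref{eq:witt} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:codes}]
Conditions (1) and (2) are equivalent by Theorem \ref{th:lifting}, and
(3) trivially implies (4). Condition (4) implies (1) by Theorems
\ref{th:codes} and \ref{th:lifting}.

Assume (2), with matrix $K$, and let $K'$ be the matrix obtained from
$K$ by eightfold enlargement. By Theorem \ref{th:L}(c), the sum of $K$
and the constant matrix $-K(1)$ is stably hyperbolic over $\La_\Q$.
Enlarging this sum and setting $t=1$ gives $[K'(1)]=8[K(1)]$ in
$W(\Q)$. Classes of signature $0$ in $W(\Q)$ are annihilated by $4$,
and $[E_8]=8\langle1\rangle$ \cite[Chapter IV]{MH}. Hence $K'$
satisfies \eqref{eq:witt}, which proves (3).
\end{proof}

\begin{remark}\label{rem:scope}
We expect that no gapped bosonic lattice system in three dimensions
realizes $E$. Condensing the bosons $f_i+f_{i+1}$ should leave a $\Z/2$
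gauge theory whose charge and flux loop are both fermionic, and that
theory is argued in \cite{FHH} and \cite{CH} to carry the gravitational
anomaly $w_2w_3$. This is a heuristic, and none of the proofs above
depends on it. What is proved here is the non-existence of a $K$-matrix
or a planon code when $\chi=-1$, and the existence of both, up to an
enlargement of the unit cell, when $\chi=1$.
\end{remark}

\end{document}
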